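\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lma}{Lemma}
\newtheorem{cro}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{rmk}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}
\title{Large Economies with Social Types and Peer Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Sun, Wu and Yannelis (2026) characterize equilibrium existence in large exchange economies by social anonymity. Their continuity assumption prevents an agent from responding to mean consumption in her own group when that group has measure zero. We allow this dependence, for an arbitrary measurable partition into peer groups. Every economy has an equilibrium if and only if two conditions hold: types and groups do not identify individuals, and statistics by type do not reveal the behavior of small groups. If peers share a type, the first condition alone is necessary and sufficient with two goods, and both are needed with any larger number. A single peer group gives the earlier theorem. For general peer groups, no fixed number of goods yields the characterization. We also show that the tightness assumption of the earlier theorem can be dropped exactly when there are finitely many types, and that norm continuity can replace weak continuity exactly when there are countably many.
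\end{abstract}

\section{Introduction}

The continuum economy of \citet{Au} has a competitive equilibrium whether or not preferences are convex. When agents care about what others consume, this conclusion depends on how that consumption is observed. \citet{HSWY}, henceforth HSWY, give each agent $i$ a social type $\alpha(i)$ and let utility depend on the profile $\E(f\mid\alpha)$ of mean consumption by type. Their main theorem says that, under a tightness assumption, all exchange economies have equilibria exactly when $\alpha$ is \emph{socially anonymous}. This means that types do not identify agents on any set of positive measure.

That theorem requires utility to be weakly continuous in the profile. An agent may respond to averages over a positive mass of types. She may not respond to the mean of her own type if that type has measure zero. Yet the own-group mean is the usual specification of a peer effect \citep{Ma,BD}, and a school or a street is negligible in a national market. Which social structures guarantee equilibrium when such peer effects are present?

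We add a function $\beta$ that assigns each agent to a peer group. Utility depends on own consumption, on the mean $\E(f\mid\beta)(i)$ in the agent's group, and on the whole profile $\E(f\mid\alpha)$. No relation between $\alpha$ and $\beta$ is assumed. A new difficulty appears. At given prices and a given profile, a small group may have many self-consistent levels of consumption, and these need not form a convex set. The group then behaves like one agent with nonconvex demand, even if all its members have concave utility.

Theorem~\ref{t1} answers the question for every pair $(\alpha,\beta)$. All economies have equilibria if and only if \emph{individual anonymity} and \emph{group anonymity} hold. The first is social anonymity of the pair $(\alpha,\beta)$. The second says that finitely many statistics, each reported by type, never determine the behavior of a positive mass of small groups.

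The characterization in HSWY holds for each fixed number of goods, and one would like the same here. Proposition~\ref{p1} shows that this is false in general. Theorem~\ref{t2} gives the exact answer for each fixed number of goods when the members of a small group share a type. With three or more goods both conditions are necessary. With two goods individual anonymity is enough. It is also enough, with any number of goods, if the sets of self-consistent group means have convex connected components. Thus social anonymity itself guarantees existence in a larger class than that of HSWY.

Theorem~\ref{t3} returns to the model without peer groups. It determines the type functions for which tightness can be dropped, and those for which weak continuity can be relaxed to norm continuity.

The existence proofs first let each small group draw a lottery over its self-consistent means. Under group anonymity, the lotteries are degenerate at an extreme point of the resulting set of solutions. For Theorem~\ref{t2}, we instead use the fixed point index to confine each lottery to one connected component.

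\paragraph{Related literature.}
The closest work is HSWY, whose condition is the nowhere equivalence of \citet{HSS}. Other existence results with externalities include \citet{CT}, who cover finitely many reference coalitions, the distributional model of \citet{NZ}, and \citet{Ba}. \citet{ADKU} allow bads and production with convex, weakly continuous preferences, and note that norm continuity does not suffice on the original agent space. To our knowledge, none of these results covers the mean of an agent's own null group. Interaction within a continuum of clusters appears, in a dynamic game, in \citet{CH}.

The passage from lotteries to deterministic outcomes parallels the theory of stochastic games, with groups in the role of states. See \citet{NR}, \citet{Du} and \citet{HS} for existence, and \citet{LM} for nonexistence. Group anonymity is a weighted form of the thinness condition of \citet{KR}, and the extreme point method goes back to \citet{Li}. Our counterexamples adapt the oscillation device of \citet{KRS}. The selection of components draws on the essential components of \citet{Ki} and \citet{ON}, and on the use of atomlessness to obtain continuous selections in \citet{Fr}. \citet{Pa} and \citet{FP} also study subcorrespondences with contractible or connected values; we do not use their results.

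Section~\ref{s2} gives an example. Section~\ref{s3} contains the model and the characterization, Section~\ref{s4} treats the regularity assumptions, and Section~\ref{s5} concludes. Proofs are in the Appendix.

\section{An illustrative example}\label{s2}

Agents $(v,w)$ are uniformly distributed on $[-2,2]\times[0,1]$. Those with the same location $v$ form a peer group. There are three goods, and everyone owns one unit of each. Utility is
\[
3x^3+\sum_{j=1}^2\bigl(\tau^j-\exp(1+\tau^j-x^j)\bigr),
\]
where the taste vector $\tau$ depends on the social environment. This function is smooth, concave and strictly increasing in $x$.

Let $m$ be mean consumption in the agent's peer group, and let $\gamma$ be the profile of mean consumption by type. Measure geographical inequality by
\[
\rho=\max_{j=1,2}\ \max_{c}\ \Bigl|\int_{\{v\le c\}}(\gamma^j-1)\,d\lambda\Bigr|.
\]
This index is weakly continuous on nonnegative profiles.\footnote{The functions $c\mapsto\int_{\{v\le c\}}\gamma^j\,d\lambda$ are continuous and nondecreasing, so their pointwise convergence is uniform.} Write $[a]$ for the point of $[-1,1]$ nearest to $a$. Agents with $|v|>1$ have $\tau=0$. The others have
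\[
\tau=\tfrac14(\theta,1-\theta^2),\qquad
\theta=\bigl[4(m^1-1)+\rho\sin(v/\rho)\bigr],
\]
where the last term is zero if $\rho=0$. These agents imitate their peers, with a bias that vanishes when there is no inequality.

\paragraph{Case I: types record location.} Let $\alpha(v,w)=v$. This type function is socially anonymous.

\begin{fact}
In Case I there is no equilibrium.
\end{fact}

By Lemma~\ref{l3} below, an equilibrium allocation satisfies $f^j=1+\tau^j-\int\tau^j\,d\lambda$ for $j=1,2$. Put $\bar\theta=\int_{\{|v|\le1\}}\theta\,d\lambda$. Since $\theta$ depends only on $v$,
\[
\theta=\bigl[\theta-\bar\theta+\rho\sin(v/\rho)\bigr]\qquad(|v|\le1).
\]
Suppose $\rho>0$. If $\bar\theta>0$, then $\theta=-1$ on the half of these locations where the sine is negative, which gives $\bar\theta\le0$. Likewise $\bar\theta<0$ is impossible. Hence $\theta=\sgn\sin(v/\rho)$. The inequality index of this allocation is at most $\pi\rho/16<\rho$, a contradiction. If $\rho=0$, then $\tau$ is constant and hence zero. This requires both $\theta=0$ and $\theta^2=1$.

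\paragraph{Case II: types record districts.} Keep the peer groups, but let $\alpha$ record only which of finitely many intervals contains $v$.

\begin{fact}
In Case II there is an equilibrium.
\end{fact}

Split the part of each district inside $[-1,1]$ into two halves, with $\theta=1$ on one and $\theta=-1$ on the other. Assign $(1+\theta/4,\,1,\,1-\theta/12)$ there and $(1,1,1)$ elsewhere. Every district has mean $(1,1,1)$, so $\rho=0$ and markets clear. The bundles are optimal at prices $(1,1,3)$.

Individuals are anonymous in both cases. Only in Case II can peer groups differ from one another without changing the reported means.

\section{Large exchange economies with peer groups}\label{s3}

\subsection{Setup}

Write $|x|=\sum_j|x^j|$, and let $q^j$ be the $j$th unit vector.

\begin{enumerate}
\item Agents form a complete atomless probability space $(I,\cI,\lambda)$.
\item There are $l\ge2$ goods and $X=\R^l_+$. An allocation is an integrable map $f:I\to X$. The endowment $e$ is an allocation with $\bar e=\int e\,d\lambda\gg0$.
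\item The type function $\alpha:I\to T$ and the peer function $\beta:I\to S$ are measurable maps into Polish spaces. Put $\cG=\sigma(\alpha)$, $\cH=\sigma(\beta)$ and $\cF=\sigma(\alpha,\beta)$. The set of profiles $\Gamma=L_1((I,\cG,\lambda);X)$ carries the weak topology.
\item Utilities $u_i:X\times X\times\Gamma\to\R$ satisfy two conditions.
\begin{itemize}
\item[(U)] The function $u_i(x,m,\gamma)$ is measurable in $i$, jointly continuous in $(x,m,\gamma)$, and strictly increasing in each coordinate of $x$.
\item[(T)] For all $R,\epsilon>0$ there is $\eta\in(0,1)$ with the following property. If $\|\gamma\|_{L_1}\le R$, then all agents outside a set of measure at most $\epsilon$ satisfy
\[
u_i((1-\eta)x+q^j,m,\gamma)>u_i(x,m,\gamma)
\quad\text{for all $j$ and all }|x|,|m|\le R.
\]
\end{itemize}
\end{enumerate}

Without the argument $m$, (T) is the ordinal condition in Remark~2 of HSWY, which their uniform tightness implies. By compactness, (T) holds if for each $R$ the functions $u_i(\cdot,m,\gamma)$ with $|m|,\|\gamma\|_{L_1}\le R$ lie in a compact family of continuous, strictly increasing functions. Spaces of continuous functions carry the compact-open topology.

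Let $D(i,p,m,\gamma)$ be the set of maximizers of $u_i(\cdot,m,\gamma)$ on the budget set $\{x\in X:p\cdot x\le p\cdot e(i)\}$.

\begin{defn}
An equilibrium is an allocation $f$ and a price $p\in X\setminus\{0\}$ such that $\int f\,d\lambda=\bar e$ and
\begin{equation}\label{opt}
f(i)\in D\bigl(i,p,\E(f\mid\beta)(i),\E(f\mid\alpha)\bigr)\quad\text{for almost every }i.
\end{equation}
\end{defn}

Let $\nu$ be the distribution of $\beta$. A group $s$ is \emph{large} if $\nu\{s\}>0$ and \emph{small} otherwise. Write $S_1$ and $S_0$ for the sets of large and small groups, and put $I_0=\beta^{-1}(S_0)$.

\subsection{Equilibrium existence}

Sets, functions and $\sigma$-algebras are compared modulo null sets. For a $\sigma$-algebra $\cA$, let $\cA^J$ be its trace on $J$. Let $L_\infty(\cA,J)$ consist of the bounded $\cA$-measurable real functions that vanish off $J$. We call $\cA$ \emph{nowhere equivalent} to $\cB$ on a set $B$ if no non-null $J\in\cA$ with $J\subseteq B$ has $\cA^J=\cB^J$. Social anonymity of $\alpha$ means that $\cI$ is nowhere equivalent to $\cG$ on $I$.

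\begin{defn}\label{d2}
\emph{Individual anonymity} holds if $\cI$ is nowhere equivalent to $\cF$ on $I$.

\emph{Group anonymity of order $d$} holds if, for every non-null $B\in\cH$ with $B\subseteq I_0$ and every bounded measurable $y:I\to\R^d$, there is a nonzero $\phi\in L_\infty(\cH,B)$ with
\[
\E(\phi y\mid\cG)=0.
\]
\emph{Group anonymity} holds if this is true for every $d\ge1$.
\end{defn}

Think of $y$ as a pattern of changes in consumption, which each group in $B$ adopts with an intensity $\phi$. Group anonymity says that some choice of intensities leaves the means by type unchanged. Each order implies the lower ones. The condition is vacuous if $I_0$ is null. It holds if there are finitely many types, since then $\phi\mapsto\E(\phi y\mid\cG)$ has finite rank. It fails in Case~I above.

\begin{thm}\label{t1}
For any agent space and any $\alpha$ and $\beta$, the following are equivalent.
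\begin{enumerate}
\item[i.] Individual anonymity and group anonymity hold.
\item[ii.] Every economy, with any number of goods, has an equilibrium.
\end{enumerate}
More precisely, individual anonymity and group anonymity of order $l-1$ give an equilibrium in every $l$-good economy. Conversely, if $l\ge3$ and every $l$-good economy with $e\equiv(1,\dots,1)$ has an equilibrium, then individual anonymity and group anonymity of order $l-2$ hold.
\end{thm}

Statement (ii) cannot be restricted to a fixed number of goods.

\begin{prop}\label{p1}
For every $r\ge2$ there are an agent space and functions $\alpha,\beta$ that satisfy individual anonymity and group anonymity of order $r-1$, but not of order $r$. Hence every economy on this structure with at most $r$ goods has an equilibrium, and some economy with $r+2$ goods has none.
\end{prop}

The groups in Proposition~\ref{p1} mix two types. Call peer groups \emph{homogeneous} if, on $I_0$, the type $\alpha$ is a measurable function of $\beta$. This covers a constant $\beta$, the case $\beta=\alpha$, and every $\beta$ finer than $\alpha$.

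Given $p\gg0$ and $\gamma$, the set of \emph{local equilibria} of group $s$ is
\[
L(s,p,\gamma)=\Bigl\{m\in X: m\in\int\co D(i,p,m,\gamma)\,\lambda(di\mid s)\Bigr\}.
\]
The integral is taken with respect to a regular conditional distribution of $(e(i),u_i(\cdot,\cdot,\gamma))$ given $\beta=s$. An economy has \emph{convex local components} if, for each $(p,\gamma)$ and almost every $s\in S_0$, every connected component of $L(s,p,\gamma)$ is convex. This is true if utility does not depend on $m$. It is also true if local equilibria are countable in number; uniqueness is not needed.

\begin{thm}\label{t2}
Suppose peer groups are homogeneous, and fix $l\ge2$.
\begin{enumerate}
\item[(a)] Every $l$-good economy with convex local components has an equilibrium if and only if individual anonymity holds.
\item[(b)] If $l=2$, every economy has an equilibrium if and only if individual anonymity holds.
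\item[(c)] If $l\ge3$, every $l$-good economy has an equilibrium if and only if individual anonymity holds and $\cH$ is nowhere equivalent to $\cG$ on $I_0$.
\end{enumerate}
\end{thm}

We say that there are finitely (countably) many types if the distribution of $\alpha$ is carried by a finite (countable) set. By atomlessness, either property implies social anonymity. Taking $\beta=\alpha$ gives the following.

\begin{cro}\label{c1}
Let agents respond to the mean consumption of their own type as well as to the profile. With two goods, every economy has an equilibrium if and only if $\alpha$ is socially anonymous. With any fixed $l\ge3$, every economy has an equilibrium if and only if there are countably many types.
\end{cro}

\begin{rmk}
For constant $\beta$, Theorem~\ref{t2} gives Theorem~1 of HSWY. The counterexample that we use in this case satisfies their assumptions. It has identical, strictly positive endowments, and the externality enters through one real number common to all agents. Their counterexample has agent-specific indices and zero endowments outside a subeconomy.
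\end{rmk}

\subsection{Applications}

\paragraph{Peer effects in education.}
Let the goods be consumption and training, and let $\alpha=\beta$ record the school. Suppose $u_i=v(x,m,H_i(\gamma),\vartheta_i)$, where $v$ is continuous and strictly increasing in $x$, and the measurable parameter $\vartheta_i$ lies in a compact metric space. As in the education model of HSWY, $H_i$ integrates training against a bounded kernel on types. The new argument $m$ is the mean in the student's own school. Conditions (U) and (T) hold. By Corollary~\ref{c1}, social anonymity gives an equilibrium, however strong the effect of schoolmates.

\paragraph{Comparisons with neighbors.}
Let $I=[0,1]^3$ with Lebesgue measure, the coordinates being town, street and household. Let $\alpha$ record the town, and let $\beta$ record the town and the street. Both conditions of Theorem~\ref{t2}(c) hold. An equilibrium therefore exists with any number of goods when households compare themselves with their own street and with the profile of town means.

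\section{The regularity assumptions}\label{s4}

HSWY give one type function for which tightness cannot be dropped. The next result settles this question, and the corresponding one for continuity, for every type function.

\begin{thm}\label{t3}
Let $\beta$ be constant, and fix $l\ge2$.
\begin{enumerate}
\item[(a)] Every $l$-good economy satisfying (U), but not necessarily (T), has an equilibrium if and only if there are finitely many types.
\item[(b)] Give $\Gamma$ the norm topology in (U), and keep (T). Every such $l$-good economy has an equilibrium if and only if there are countably many types.
\end{enumerate}
\end{thm}

\section{Concluding remarks}\label{s5}

When agents respond to their immediate peers, equilibrium existence requires anonymity at two levels. Individuals must be hidden within types and groups, and small groups must be hidden from the statistics that the whole economy observes. Concave utility is no substitute for the second requirement.

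Three questions remain. For a fixed number $l\ge3$ of goods and groups that mix types, the necessary order $l-2$ and the sufficient order $l-1$ differ by one, and we do not know the exact condition; for such groups it is also open when $l=2$. We have not treated agents who belong to several overlapping small groups. Nor have we treated production and indivisible goods, which HSWY cover in the absence of peer groups.

\appendix
\section{Appendix}

We use the standard measurable selection and projection theorems, completing $\sigma$-algebras where needed, and the following three results.

\begin{itemize}
\item[(F1)] \citep[see also][]{DE,HS} Let $\cI$ be nowhere equivalent to $\cF$. Let $F$ be a measurable, integrably bounded correspondence with nonempty compact values in $\R^l$. For each measurable selection $g$ of $\co F$ there is a measurable selection $f$ of $F$ with $\E(f\mid\cF)=\E(g\mid\cF)$.

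\item[(F2)] \citep{JM} Let probability measures $\pi_n$ on a product of two Polish spaces have the same first marginal and converge weakly to $\pi$. Then $\int h\,d\pi_n\to\int h\,d\pi$ for every bounded $h$ that is measurable in the first variable and continuous in the second.

\item[(F3)] \citep{CL,Mc} Let $O\subset\R^l$ be bounded and open. Let $F:\overline O\rightrightarrows\R^l$ be upper hemicontinuous, with nonempty compact convex values and no fixed point on $\partial O$. Then $F$ has an integer index on $O$. The index is $1$ if $O$ is a ball containing all values, and $0$ if there is no fixed point. It is additive over disjoint open subsets that together contain all fixed points. It is the same for all such correspondences whose graphs lie in a small enough neighborhood of the graph of $F$.
\end{itemize}

\subsection{Two lemmas on anonymity}

\begin{lma}\label{l1}
Let $\cA,\cB$ be sub-$\sigma$-algebras in a probability space, and let $B\in\cA$ be non-null with $\cB^B\subseteq\cA$.
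\begin{enumerate}
\item[(a)] If $\cA$ is nowhere equivalent to $\cB$ on $B$, then for every bounded measurable $\R^d$-valued $y$ there is a nonzero $\phi\in L_\infty(\cA,B)$ with $\E(\phi y\mid\cB)=0$.
\item[(b)] If $\cA^B=\cB^B$, then $\phi\mapsto\E(\phi\mid\cB)$ is injective on $L_\infty(\cA,B)$.
\end{enumerate}
\end{lma}

\begin{proof}
(a) Write $J^*=\{\E(1_J\mid\cB)>0\}$. We construct disjoint $B_0,\dots,B_k\in\cA$ inside $B$ such that $G=\bigcap_jB_j^*$ is non-null, starting from $B_0=B$. Given such sets, $J=B_k\cap G$ is non-null. Choose $J_1\subseteq J$ in $\cA$ but not in $\cB^J$, and put $J_2=J\setminus J_1$. The subset $J_1^*\cap J_2^*$ of $G$ is non-null, since otherwise $J_1=J\cap J_1^*$. So we may replace $B_k$ by $J_1,J_2$.

Stop at $k=d$. The $d+1$ vectors $\E(1_{B_j}y\mid\cB)$ satisfy a linear relation whose coefficients $c_j$ form a $\cB$-measurable unit vector. Take $\phi=1_G\sum_jc_j1_{B_j}$. It is nonzero because $\E(\phi^2\mid\cB)>0$ on $G$.

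(b) Write $\phi=\psi1_B$ with $\psi$ bounded and $\cB$-measurable. If $\E(\phi\mid\cB)=0$, then $\E\phi^2=\E\phi\psi=0$.
\end{proof}

Let $\kappa_s$ be a regular conditional distribution of $\alpha$ given $\beta=s$.

\begin{lma}\label{l2}
Suppose group anonymity of order $d\ge1$ holds. Then $\kappa_s$ is carried by a finite set for almost every $s\in S_0$, and the property in Definition~\ref{d2} extends to integrable $y:I\to\R^d$.
\end{lma}

\begin{proof}
Call a Borel set $A\subseteq T$ \emph{rich} for $s$ if $\kappa_s|_A$ is not carried by a finite set. Take refining finite partitions $\mathcal P_k$ that generate the Borel sets of $T$. Richness means that the number of cells of $\mathcal P_k$ charged by $\kappa_s|_A$ tends to infinity.

Let $A$ be rich for all $s$ in a set $B'$. Form $A'\subseteq A$ by including the trace of each cell of $\mathcal P_k$ independently with probability $\epsilon$. For fixed $s\in B'$ one of these traces is rich, so $A\setminus A'$ is rich with probability at least $1-\epsilon$. The probability that $\kappa_s(A')=0$ tends to zero as $k\to\infty$. By Fubini's theorem there is an $A'$ such that, for all $s\in B'$ outside a set of measure less than $2\epsilon$, we have $\kappa_s(A')>0$ and $A\setminus A'$ is rich.

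Suppose $T$ is rich for a non-null set of small groups. Iterate the last step with values of $\epsilon$ whose sum is small. We obtain disjoint $A_1,A_2,\dots$ and a non-null $B\subseteq S_0$ with $\kappa_s(A_n)>0$ for all $n$ and all $s\in B$. Choose $c_n>0$ with $\nu\{s\in B:\kappa_s(A_n)<c_n\}<1/n$. Let $(H_n)$ list a countable generating algebra of $S$, each member infinitely often. Define
\[
y(t,s)=\min\{1,c_n/\kappa_s(A_n)\}\quad\text{if }t\in A_n,\ s\in B\cap H_n,
\]
and $y=0$ elsewhere. Let $\phi(s)$ be bounded and vanish off $B$, with $\E(\phi y\mid\cG)=0$. Integrating over $\{\alpha\in A_n\}$ gives
\[
\int_{H_n}\phi(s)\min\{\kappa_s(A_n)/c_n,1\}\,d\nu=0.
\]
Hence $|\int_{H_n}\phi\,d\nu|\le\|\phi\|_\infty/n$ for all $n$, and $\phi=0$. This contradicts group anonymity of order one.

For integrable $y$, we have $\E(\phi y\mid\cG)=\E(\phi\,\E(y\mid\cF)\mid\cG)$. The function $\E(y\mid\cF)$ takes finitely many values in almost every small group. It is therefore bounded on a non-null $\cH$-measurable subset of any given $B$. Apply Definition~\ref{d2} on that subset.
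\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

\begin{proof}[Proof of sufficiency]
Assume individual anonymity and group anonymity of order $l-1$. For $0<\epsilon<1/l$, let $\Delta_\epsilon=\{p:\sum_jp^j=1,\ p^j\ge\epsilon\text{ for all }j\}$. An \emph{auxiliary equilibrium} is a pair $(f,p)$ with $p\in\Delta_\epsilon$ that satisfies \eqref{opt} and
\begin{equation}\label{aux}
q\cdot\zeta\le p\cdot\zeta=0\quad(q\in\Delta_\epsilon),\qquad\zeta=\int f\,d\lambda-\bar e.
\end{equation}
Steps 1--3 construct one. Anonymity is used only in Step 3.

\medskip\noindent\textit{Step 1. Local equilibria.}
At prices in $\Delta_\epsilon$, affordable bundles satisfy $|x|\le b:=|e|/\epsilon$. The set $\Gamma_\epsilon=\{\gamma\in\Gamma:|\gamma|\le\E(b\mid\cG)\}$ is convex and weakly compact. It is metrizable because $\cG$ is countably generated. Describe agent $i$ by
\[
\omega=(t,s,e,u)=(\alpha(i),\beta(i),e(i),u_i)\in\Omega:=T\times S\times X\times C(X\times X\times\Gamma_\epsilon).
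\]
The space $\Omega$ is Polish. The map $i\mapsto\omega$ is measurable, since evaluations generate the Borel sets of the last factor. Let $P$ be its distribution and $P_s$ the conditional distribution given $s$. Discarding a null set of groups, assume $\bar b(s)=\int b\,dP_s<\infty$. Put
\[
K_s=\{m\in X:|m|\le\bar b(s)\},\qquad
Z=\Delta_\epsilon\times\Gamma_\epsilon\times\prod_{s\in S_1}K_s.
\]
The set $Z$ is convex, compact and metrizable. Its points are written $z=(p,\gamma,(m_s)_{s\in S_1})$.

By Berge's theorem, $D(\omega,p,m,\gamma)$ has nonempty compact values and is jointly upper hemicontinuous. The set
\[
\Phi(s,z,m)=\int\co D(\omega,p,m,\gamma)\,P_s(d\omega)
\]
is a nonempty compact convex subset of $K_s$. Its support function in direction $v$ is $\int\max_{x\in D}v\cdot x\,dP_s$. This is jointly Borel, and it is upper semicontinuous in $(z,m)$ by Fatou's lemma. So $\Phi$ has a Borel graph, which is closed for fixed $s$. The same is then true of $L(s,z)=\{m:m\in\Phi(s,z,m)\}$, and $L(s,z)\ne\varnothing$ by Kakutani's theorem.

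We record a selection property. Let $m:S\to X$ be measurable, with $m(s)\in L(s,z)$ for almost every $s\in S_0$. Then there is a measurable $g$ with
\begin{equation}\label{sel}
g(\omega)\in\co D(\omega,p,m(s),\gamma),\qquad \E(g\mid s)=m(s)\ \text{ on }S_0.
\end{equation}
Indeed, the selections $g$ form a convex, weakly compact subset of $L_1(P)$. Their conditional means on $S_0$ therefore form a convex, weakly compact set. For bounded measurable $v(s)$, a selection maximizing $v(s)\cdot x$ satisfies $v(s)\cdot\E(g\mid s)\ge v(s)\cdot m(s)$ on $S_0$. So $m$ cannot be separated from that set.

\medskip\noindent\textit{Step 2. A fixed point with lotteries.}
Call a family of nonempty compact sets $C(s,z)\subseteq L(s,z)$, $s\in S_0$, \emph{admissible} if, for each $z$, the graph of $C(\cdot,z)$ is measurable and $C(s,\cdot)$ is upper hemicontinuous at $z$ for almost every $s$. The exceptional set may depend on $z$. The family $L$ is admissible. Fix an admissible $C$, and put $C(s,z)=\{m_s\}$ for $s\in S_1$.

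Let $\Pi(z)$ be the set of distributions $\pi$ of $(\omega,m,x)\in\Omega\times X\times X$ with first marginal $P$ such that
\begin{itemize}
\item[(R1)] the conditional distribution of $\omega$ given $(s,m)$ is $P_s$;
\item[(R2)] $\E_\pi(x\mid s,m)=m$ on $\{s\in S_0\}$;
\item[(R3)] almost surely, $(m,x)$ lies in
\[
M(\omega,z)=\{(m,x):m\in C(s,z),\ x\in\co D(\omega,p,m,\gamma)\}.
\]
\end{itemize}
A measurable selection of $C(\cdot,z)$ and \eqref{sel} show that $\Pi(z)\ne\varnothing$. Conditions (R1) and (R2) are equivalent to the linear equations
\begin{equation}\label{lin}
\int\Bigl(a(\omega)-\int a\,dP_s\Bigr)k(m)\,d\pi=0,\qquad
\int_{\{s\in S_0\}}c(s)k(m)(x-m)\,d\pi=0
\end{equation}
for bounded Borel $a,c$ and bounded continuous $k$. Hence $\Pi(z)$ is convex.

Let $z_n\to z$ and $\pi_n\in\Pi(z_n)$. Under each $\pi_n$ we have $|m|+|x|\le\bar b(s)+b(\omega)$. So the sequence is tight, and along a subsequence $\pi_n\to\pi$ weakly. The same bound gives uniform integrability, so (F2) extends to integrands of linear growth in $(m,x)$. Thus $\pi$ satisfies \eqref{lin}. Next let
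\[
h(\omega,m,x)=\min\{1,\dist((m,x),M(\omega,z))\}.
\]
For almost every $\omega$, the supremum of $h(\omega,\cdot)$ on $M(\omega,z_n)$ tends to zero. Hence $\int h\,d\pi=\lim\int h\,d\pi_n=0$, and $\pi\in\Pi(z)$. In particular $\Pi(z)$ is compact.

Define
\[
A(\pi)=\bigl(\E_\pi(x\mid t),\ (\E_\pi(x\mid s))_{s\in S_1}\bigr)\in\Gamma_\epsilon\times\prod_{s\in S_1}K_s,
\]
identifying functions of $t$ with $\cG$-measurable functions. This map is affine, and it is continuous by the extended form of (F2). Therefore
\[
z\ \longmapsto\ \argmax_{q\in\Delta_\epsilon}\,q\cdot\Bigl(\int\gamma\,d\lambda-\bar e\Bigr)\ \times\ A(\Pi(z))
\]
has a closed graph and nonempty convex values in $Z$. The Fan--Glicksberg theorem gives a fixed point $z$. For this $z$, the set
\[
\Pi^*=\{\pi\in\Pi(z):A(\pi)=(\gamma,(m_s)_{s\in S_1})\}
\]
is nonempty, convex and compact.

\medskip\noindent\textit{Step 3. Removing the lotteries.}
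Take $C=L$, and let $\pi$ be an extreme point of $\Pi^*$. Let $\sigma_s$ be the conditional distribution of $m$ given $s$. Suppose that it is not almost surely a point mass. Then there is a rational ball $O$ such that $B=\{s:0<\sigma_s(O)<1\}$ is a non-null subset of $S_0$. Put
\[
k(s,m)=1_O(m)-\sigma_s(O),\qquad y(\omega)=\E_\pi(kx\mid\omega).
\]
By (R1), $\E_\pi(k\mid\omega)=0$. Budgets are exhausted, so $p\cdot x=p\cdot e$ and $p\cdot y=0$. Apply Lemma~\ref{l2} to the first $l-1$ coordinates of $y$, which determine the last. We obtain a nonzero $\phi:S\to[-1,1]$ that vanishes off $B$ and has $\E(\phi y\mid t)=0$.

Let $d\pi^\pm=(1\pm\phi k)\,d\pi$. These are distinct probability measures with first marginal $P$. Their densities depend only on $(s,m)$, so they satisfy (R1)--(R3). The choice of $\phi$ gives $A(\pi^\pm)=A(\pi)$. This contradicts extremality.

Thus $m$ is a function of $s$, and $g=\E_\pi(x\mid\omega)$ satisfies
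\begin{equation}\label{conv}
g(\omega)\in\co D(\omega,p,m(s),\gamma),\qquad \E(g\mid s)=m(s),\qquad \E(g\mid t)=\gamma
\end{equation}
almost everywhere. Regard $g$ as a function on $I$. By individual anonymity and (F1), some selection $f$ of $D(i,p,m(\beta(i)),\gamma)$ has $\E(f\mid\cF)=\E(g\mid\cF)$. It satisfies \eqref{opt}. Budget exhaustion and the choice of $p$ give \eqref{aux}.

\medskip\noindent\textit{Step 4. Market clearing.}
Take auxiliary equilibria $(f_n,p_n)$ for $\epsilon_n\to0$, with $p_n\to p$. Using the uniform price in \eqref{aux} gives $\int|f_n|\,d\lambda\le|\bar e|$. Both conditional expectations of $f_n$ obey the same bound.

We show that $p\gg0$ by the boundary argument of HSWY. Since $p\cdot\bar e>0$, there is $c>0$ with $\lambda\{p_n\cdot e>c\}>c$ for large $n$. Choose $R>4|\bar e|/c$, and take $\eta$ from (T) for $R$ and $c/2$. By Markov's inequality, for each large $n$ some optimizing agent $i$ has income above $c$, has own consumption and peer mean of norm at most $R$, and satisfies the inequalities in (T). If $p^j=0$, then eventually $p_n^j<\eta c$. The preferred bundle $(1-\eta)f_n(i)+q^j$ is then affordable, a contradiction.

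Hence $p_n$ lies in the relative interior of $\Delta_{\epsilon_n}$ for large $n$. By \eqref{aux}, the linear function $q\mapsto q\cdot\zeta_n$ attains its maximum, zero, at that point. It therefore vanishes on $\Delta_{\epsilon_n}$. So $\zeta_n=0$, and $(f_n,p_n)$ is an equilibrium.
\end{proof}

For necessity we use one family of economies. Fix $l\ge2$, let $e\equiv(1,\dots,1)$, and put $\delta=1/4$. For $\tau\in[-\delta,\delta]^{l-1}$, define
\[
U(x;\tau)=lx^l+\sum_{j<l}\bigl(\tau^j-\exp(1+\tau^j-x^j)\bigr).
\]
Let
\begin{equation}\label{ut}
u_i(x,m,\gamma)=\max\{U(x;\tau_+)+a,\ U(x;\tau_-)\}.
\end{equation}
Here $\tau_\pm\in[-\delta,\delta]^{l-1}$ and $a\in\R$ are measurable in $i$ and continuous in $(m,\gamma)$, with $|a|\le1+|m|$. Then (U) holds, and (T) holds by compactness.

\begin{lma}\label{l3}
In any equilibrium of such an economy, there is a measurable choice $\tau\in\{\tau_+,\tau_-\}$ such that
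\begin{equation}\label{form}
f^j=1+\tau^j-\int\tau^j\,d\lambda\qquad(j<l).
\end{equation}
The choice is $\tau_+$ where the following quantity is positive, and $\tau_-$ where it is negative:
\begin{equation}\label{adv}
a-\sum_{j<l}\Bigl(\exp\Bigl(\int\tau^j\,d\lambda\Bigr)-1\Bigr)(\tau_+^j-\tau_-^j).
\end{equation}
\end{lma}

\begin{proof}
Strict monotonicity gives $p\gg0$; normalize $p^l=l$. Let $\tau(i)$ correspond to a branch of \eqref{ut} that attains the maximum at $f(i)$. Then $f(i)$ maximizes $U(\cdot;\tau(i))$ on the budget set. For $j<l$, a non-null set of agents has $f^j\ge1$. They do not gain by moving expenditure from good $j$ to good $l$, so $p^j\le\exp\delta$.

For any taste vector $\tau$, the first-order conditions give $x^j=1+\tau^j-\log p^j\ge1/2$ for $j<l$. The net cost of these quantities is
\[
\sum_{j<l}p^j(\tau^j-\log p^j)\le(l-1)\exp(\delta-1)<l.
\]
They can thus be paid for out of the endowment of good $l$, and they give the unique optimum. The optimal value is $\sum_{j<l}(1-p^j)\tau^j$ plus a term independent of $\tau$. Market clearing gives $\log p^j=\int\tau^j\,d\lambda$. Both assertions follow.
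\end{proof}

\begin{lma}\label{l4}
Let $J\subseteq B$ be non-null. Let $\xi:I\to[-1,1]$ be uniformly distributed on $J$ and have an absolutely continuous distribution on $B$. Let $h:I\to\R^{l-1}$ be bounded and measurable, and vanish off $B$. There is a continuous $a:[-1,1]\times\Gamma\to[-1,1]$ with the following property.

Let $f$ be an allocation satisfying \eqref{form}, with $\tau=0$ off $B$, and let $\gamma=\E(f\mid\alpha)$. Let $\theta:B\to[-1,1]$ be measurable, and let $c\in\R$ satisfy $\sgn c=\sgn\int_J\theta\,d\lambda$. Suppose that
\[
\theta=\sgn(a(\xi,\gamma)-c)\quad\text{and}\quad\tau=\theta h
\qquad\text{a.e. on }B\cap\{a(\xi,\gamma)\ne c\}.
\]
Then $\E(\tau\mid\cG)$ is constant.
\end{lma}

\begin{proof}
Let $(G_n)$ be a countable algebra generating $\cG$. For integrable $g:I\to\R^{l-1}$, put
\[
N(g)=\sum_{n\ge1}2^{-n}\min\Bigl\{1,\Bigl|\int_{G_n}g\,d\lambda\Bigr|\Bigr\}.
\]
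This function is weakly continuous and depends only on $\E(g\mid\cG)$. It vanishes exactly when $\E(g\mid\cG)=0$.

Let $\theta_k=\sgn\sin(k\xi)$. By the Riemann--Lebesgue lemma for periodic functions of mean zero,
\[
r(k):=N\Bigl(\theta_kh-\int\theta_kh\,d\lambda\Bigr)\to0\qquad(k\to\infty).
\]
So there is a continuous $k:(0,1]\to(0,\infty)$ with $r(k(\rho))<\rho$ for all $\rho$. Put $\rho=N((\gamma^j-1)_{j<l})$. Define $a(\xi,\gamma)=\rho\sin(k(\rho)\xi)$ if $\rho>0$, and $a=0$ otherwise.

Suppose the hypotheses hold with $\rho>0$. Then $a$ is positive on half of $J$ and negative on the other half. If $c>0$, then $\theta=-1$ on at least half of $J$, so $\int_J\theta\,d\lambda\le0$, a contradiction. Similarly $c<0$ is impossible. Hence $c=0$ and $\tau=\theta_{k(\rho)}h$ almost everywhere. Now \eqref{form} gives $\rho=r(k(\rho))<\rho$. Therefore $\rho=0$, which is the assertion.
\end{proof}

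\begin{proof}[Proof of necessity]
We begin with a reduction. Suppose $\cA$ is atomless on $B$, and $\phi\mapsto\E(\phi y\mid\cG)$ is injective on $L_\infty(\cA,B)$. The functions $\phi$ with constant image form a finite-dimensional space. The $L_1$ and $L_\infty$ norms are equivalent on it, so the supports of its nonzero members have measure bounded away from zero. After shrinking $B$, we may therefore assume that
\begin{equation}\label{inj}
\phi\in L_\infty(\cA,B)\ \text{ and }\ \E(\phi y\mid\cG)\text{ constant}\quad\Longrightarrow\quad\phi=0.
\end{equation}

\medskip\noindent\textit{Step 1. Groups revealed by types.}
Let $l\ge3$, and suppose group anonymity of order $l-2$ fails. Then \eqref{inj} holds with $\cA=\cH$, a non-null $B\subseteq I_0$ in $\cH$, and some $y:I\to\R^{l-2}$ with $|y|\le1$. In particular $\cG$ is nontrivial. Choose $G\in\cG$ with $\lambda(G)<1$ and $\lambda(B\cap G)>0$. Shrink $B$ so that $\mu=\E(1_G\mid\cH)$ is positive on $B$, and put $J=B\cap G$.

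The measures $\lambda(\cdot\cap J)$ and $\lambda(\cdot\cap B)$ are equivalent and atomless on $\cH$. So there is an $\cH$-measurable $\xi$ as in Lemma~\ref{l4}. Take $a$ from that lemma, with $h=\delta1_B(1_G,y)$. Let $\chi(\theta)=\theta+(1-\theta^2)/2$. This function increases from $-1$ to $1$ on $[-1,1]$, and its only zero there is $1-\sqrt2$. Give every agent the concave utility $U(x;\tau)$, where $\tau=0$ off $B$ and, on $B$,
\[
\tau=\delta\bigl(\theta1_G,\ \chi(\theta)y\bigr),\qquad
\theta=\Bigl[\frac{m^1-1+a(\xi,\gamma)}{\delta\mu}\Bigr].
\]
As in Section~\ref{s2}, brackets denote projection onto $[-1,1]$.

In an equilibrium, $\theta$ is $\cH$-measurable. Put $c=\delta\int_J\theta\,d\lambda$. By \eqref{form}, $m^1=1+\delta\mu\theta-c$ on $B$, so
\[
\theta=\Bigl[\theta+\frac{a(\xi,\gamma)-c}{\delta\mu}\Bigr].
\]
Where $a\ne c$, this gives $\theta=\sgn(a-c)$ and $\tau=\theta h$. By Lemma~\ref{l4}, $\E(\tau\mid\cG)$ is constant. Its last $l-2$ coordinates and \eqref{inj} give $\chi(\theta)=0$, so $\theta=1-\sqrt2$ on $B$. Its first coordinate then shows that $\E(1_J\mid\cG)$ is constant. This is impossible, because that function has positive integral and vanishes off $G$.

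\medskip\noindent\textit{Step 2. Individuals revealed by types.}
Let $l\ge2$, and suppose $\cI^J=\cG^J$ for a non-null $J$. By Lemma~\ref{l1}(b), after shrinking $J$ we have \eqref{inj} with $\cA=\cI$, $B=J$ and $y=1$. Take $\xi$ uniform on $J$, put $h=(\delta1_J,0,\dots,0)$, and take $a$ from Lemma~\ref{l4}. Use \eqref{ut} with this $a$ and $\tau_\pm=\pm h$.

In an equilibrium, $\tau=\theta h$ with $\theta\in\{-1,1\}$. Put $\bar\theta=\int_J\theta\,d\lambda$. On $J$, the quantity \eqref{adv} is $a-c$, where $c=2\delta(\exp(\delta\bar\theta)-1)$. Lemma~\ref{l4} shows that $\E(\theta1_J\mid\cG)$ is constant, contrary to \eqref{inj}.

\medskip\noindent\textit{Step 3. Individuals revealed by groups.}
Let $l\ge2$, and suppose $\cI^J=\cH^J$ for a non-null $J$. Put $\mu=\E(1_J\mid\cH)$. Every measurable subset of $J$ has the form $J\cap H$ with $H\in\cH$, and passing to it multiplies $\mu$ by $1_H$. We may thus assume $\mu>2\lambda(J)$ on $J$. Use \eqref{ut} with $\tau_\pm=(\pm\delta1_J,0,\dots,0)$ and $a=1-m^1$.

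In an equilibrium, define $\theta$ and $\bar\theta$ as in Step 2. On $J$, the function $\theta$ agrees with an $\cH$-measurable function, so $m^1=1+\delta\mu\theta-\delta\bar\theta$ there. The quantity \eqref{adv} is
\[
-\delta\mu\theta+\delta\bar\theta-2\delta(\exp(\delta\bar\theta)-1).
\]
The last two terms together have absolute value at most $2\delta\lambda(J)<\delta\mu$. Its sign is therefore $-\theta$, contrary to Lemma~\ref{l3}.

\medskip\noindent\textit{Step 4. Conclusion.}
Let $l\ge3$, and suppose all $l$-good economies with unit endowments have equilibria. Step 1 gives group anonymity of order $l-2$. Suppose that $\cI^J=\cF^J$ for a non-null $J$. If $J$ meets a large group in a non-null set, then $\cI$ and $\cG$ agree on that set, contrary to Step 2. Otherwise $J\subseteq I_0$. By Lemma~\ref{l2}, the types in group $s$ can be listed by measurable functions $t_1(s),t_2(s),\dots$. For some $n$, we have $\alpha=t_n\circ\beta$ on a non-null subset of $J$. There $\cI$ and $\cH$ agree, contrary to Step 3.
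\end{proof}

\subsection{Proof of Proposition~\ref{p1}}

The construction masks data with random polynomials, in the manner of secret sharing \citep{Sh}.

\medskip\noindent\textit{Step 1. The population.}
Let $w$ and $v_0$ be uniform on $[0,1]$, and let $v_1,v_2,\dots$ be standard normal in $\R^r$, all independent. Write $v=(v_0,v_1,\dots)$. Let $\chi_1,\chi_2,\dots$ list the indicators of a countable algebra of cylinder sets generating $\sigma(v,w)$. Allowing repetitions, arrange that $\chi_n$ depends only on $(w,v_0,\dots,v_{n-1})$. Put
\[
Y(w)=(1,w,\dots,w^{r-1}),\qquad h_n(v,w)=v_n\cdot Y(w)+2^{-n}\chi_n(v,w),
\]
and $h=(h_n)_{n\ge1}$. An agent consists of $(v,w)$, an independent fair label in $\{1,2\}$, and a further independent uniform coordinate. Her group is $(v,w)$. Her type is $(1,v)$ if her label is $1$, and $(2,w,h(v,w))$ otherwise. The last coordinate ensures individual anonymity.

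For a bounded $y$, let $y_1(v,w)$ and $y_2(v,w)$ be its means in the two halves of group $(v,w)$. Then $\E(\phi y\mid\cG)=0$ means that
\begin{equation}\label{two}
\E(\phi y_1\mid v)=0,\qquad \E(\phi y_2\mid w,h)=0.
\end{equation}

\medskip\noindent\textit{Step 2. Order $r$ fails.}
Take $y=Y(w)$. Then \eqref{two} gives $\E(\phi\,v_n\cdot Y(w))=0$ and $\E(\phi h_n)=0$. Hence $\E(\phi\chi_n)=0$ for all $n$, so $\phi=0$.

\medskip\noindent\textit{Step 3. Any $r$ observations leave $v_0$ hidden.}
Let $\mathbf w=(w_1,\dots,w_r)$ be uniform on $[0,1]^r$ and independent of $v$. Let $\cB$ be generated by $\mathbf w$ and $h(v,w_1),\dots,h(v,w_r)$. The Vandermonde matrix $Q$ with rows $Y(w_k)$ is almost surely invertible. So $\cB$ is generated by $\mathbf w$ and the vectors
\[
v_n'=v_n+2^{-n}Q^{-1}\bigl(\chi_n(v,w_k)\bigr)_{k\le r},\qquad n\ge1.
\]
Fix $(v_0,\mathbf w)$. The vectors $v_1',\dots,v_{n-1}'$ determine $v_1,\dots,v_{n-1}$ recursively. Given them, $v_n'$ is normal with identity covariance and mean of Euclidean norm at most $2^{-n}\sqrt r\,\|Q^{-1}\|$. By the chain rule, the law of $v'=(v_n')$ has finite relative entropy with respect to the standard Gaussian product measure. It is therefore absolutely continuous with respect to that measure.

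It follows that $(v_0,\mathbf w,v')$ has a density with respect to the product of Lebesgue and Gaussian measures. So the conditional distribution of $v_0$ given $\cB$ is atomless, and $v_0$ agrees with no $\cB$-measurable function on a non-null set. Thus $\sigma(v,\mathbf w)$ is nowhere equivalent to $\cB$.

\medskip\noindent\textit{Step 4. Order $r-1$ holds.}
Let $B$ be a non-null set of groups, and let $y$ be bounded with values in $\R^{r-1}$. By Fubini's theorem there are disjoint intervals $W_1,\dots,W_r$ such that
\[
\widetilde B=\{(v,\mathbf w):(v,w_k)\in B\text{ and }w_k\in W_k\text{ for all }k\}
\]
is non-null. Choose a measurable unit vector $c(v,\mathbf w)\in\R^r$ with $\sum_kc_ky_1(v,w_k)=0$. Lemma~\ref{l1}(a) gives a bounded nonzero $\psi$, vanishing off $\widetilde B$, with $\E(\psi c_ky_2(v,w_k)\mid\cB)=0$ for every $k$.

For bounded measurable $g(\mathbf w)$, define $\phi_g(v,w)=\sum_k\E(g\psi c_k\mid v,\,w_k=w)$. This function is bounded and vanishes off $B$. For bounded $F$,
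\[
\E(\phi_gF)=\sum_k\E\bigl(g\psi c_kF(v,w_k)\bigr).
\]
Taking $F=a(v)\cdot y_1$ and $F=b(w,h)\cdot y_2$, with $a,b$ bounded, proves \eqref{two} for $\phi_g$. Suppose $\phi_g=0$ for all $g$. Taking $F=a(v)1_{W_k}(w)$ gives $\E(g(\mathbf w)a(v)\psi c_k)=0$ for all bounded real $a,g$. Then $\psi c_k=0$ for every $k$, a contradiction. So some $\phi_g$ is nonzero.

The assertions about equilibria follow from Theorem~\ref{t1}.\qed

\subsection{Proof of Theorem~\ref{t2}}

We use the notation of the sufficiency proof of Theorem~\ref{t1}.

\begin{lma}\label{l5}
There is an admissible family $C$ such that each $C(s,z)$ lies in one connected component of $L(s,z)$.
\end{lma}

\begin{proof}
Extend $\Phi(s,z,\cdot)$ to $\R^l$ by evaluating it at the positive part of $m$. Its fixed point set is still $L(s,z)$. Let $(V_n)$ list the finite unions of bounded open rational boxes, each infinitely often. Fix a metric on $Z$. Let $d_n(s,z)$ be the distance from $z$ to the closed set
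\[
\{z'\in Z:L(s,z')\cap\partial V_n\ne\varnothing\},
\]
with $d_n=1$ if this set is empty. By the projection theorem, $s\mapsto d_n(s,\cdot)$ is a measurable map into the separable space of continuous functions on $Z$. Choose a measurable map $s\mapsto c_n(s,\cdot)$ into that space, with countably many values, such that $|c_n-d_n|\le1/n$.

Fix a Borel injection $\iota:S\to[1,2]$. Call stage $n$ \emph{active} at $(s,z)$ if $c_n(s,z)>\iota(s)/n$. At an active stage $d_n(s,z)>0$, so $L(s,z)$ misses $\partial V_n$. Conversely, the stage is active whenever $d_n(s,z)>3/n$.

We define decreasing open sets $O_n=O_n(s,z)$ on which $\Phi(s,z,\cdot)$ has nonzero index and whose boundaries miss $L(s,z)$. Let $O_0$ be the ball $\{|m|<\lceil\bar b(s)\rceil+1\}$. At an inactive stage, put $O_n=O_{n-1}$. At an active stage, take $O_n=O_{n-1}\cap V_n$ if the index on this set is nonzero, and $O_n=O_{n-1}\setminus\overline V_n$ otherwise. Additivity in (F3) keeps the index nonzero. The sets $L(s,z)\cap O_n=L(s,z)\cap\overline O_n$ are nonempty, compact and decreasing. Let $C(s,z)$ be their intersection.

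Take two points in different components of the compact set $L(s,z)$. Some relatively clopen subset contains exactly one of them. This subset is $L(s,z)\cap V$ for a set $V$ in our list whose boundary misses $L(s,z)$. At all stages with $V_n=V$, the number $d_n(s,z)$ has the same positive value, so one of these stages is active. It removes at least one of the two points. Hence $C(s,z)$ lies in one component.

Now fix $z$. For a fixed open set $O$, the graph of $\Phi(s,z,\cdot)$ over $\overline O$ is a compact section of a Borel set. It is thus a measurable function of $s$ in the Hausdorff metric. By (F3), the index is a locally constant function of this graph wherever it is defined. By induction, $O_n(\cdot,z)$ takes countably many values, each on a measurable set. So $C(\cdot,z)$ has a measurable graph.

Finally, $c_n(\cdot,z)$ takes countably many values and $\iota$ is injective. Hence $c_n(s,z)\ne\iota(s)/n$ for all $n$, except for countably many $s$. These exceptions form a null subset of $S_0$. For any other $s$, whether stage $n$ is active is locally constant at $z$. By (F3) and induction, each $O_n(s,\cdot)$ is constant near $z$. Let $z_k\to z$, and let $m_k\in C(s,z_k)$ converge to $m$. Then $m\in L(s,z)\cap\overline{O_n(s,z)}$ for every $n$, so $m\in C(s,z)$. All values lie in $K_s$, so this proves upper hemicontinuity at $z$.
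\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
(a) Assume individual anonymity and convex local components. Apply Step 2 of the sufficiency proof with the family from Lemma~\ref{l5}, and take any $\pi\in\Pi^*$. Put $m(s)=\E_\pi(m\mid s)$, which equals $\E_\pi(x\mid s)$. For almost every $s\in S_0$, the lottery is carried by a compact convex component of $L(s,z)$. Hence $m(s)\in L(s,z)$.

On $\{s\in S_0\}$ choose $g$ by \eqref{sel}, and elsewhere put $g=\E_\pi(x\mid\omega)$. For bounded measurable $a$, homogeneity makes $a(t)1_{S_0}(s)$ a function of $s$. Therefore $\int a(t)g\,dP=\int a(t)x\,d\pi$, and \eqref{conv} holds. The rest of the sufficiency proof uses only individual anonymity, and gives an equilibrium.

Conversely, let $\cI^J=\cF^J$ for a non-null $J$. Shrinking $J$, assume that it lies in one large group or in $I_0$. In the first case $\cI^J=\cG^J$. In the second, homogeneity gives $\cI^J=\cH^J$. Step 2 or Step 3 of the necessity proof supplies an economy without equilibrium. In the former, utility does not depend on $m$, so $L(s,p,\gamma)$ is convex. In the latter, at each $p\gg0$, agents outside $J$ demand one fixed bundle and agents in $J$ choose between two fixed bundles. So $L(s,p,\gamma)$ lies in a segment. Both economies have convex local components.

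(b) With two goods, budget exhaustion places $L(s,p,\gamma)$ on the line $p\cdot m=p\cdot\E(e\mid s)$. Its components are points or segments, so (a) applies.

(c) Homogeneity gives $\cG^{I_0}\subseteq\cH$. If $\cH$ is nowhere equivalent to $\cG$ on $I_0$, Lemma~\ref{l1}(a) gives group anonymity. Otherwise, Lemma~\ref{l1}(b) shows that it fails at order one. Apply Theorem~\ref{t1}.
\end{proof}

\subsection{Proof of Theorem~\ref{t3}}

(a) With finitely many types, $\{\gamma\in\Gamma:\|\gamma\|_{L_1}\le R\}$ is compact. By (U), each agent satisfies all inequalities in (T), for all $\gamma$ in this set, once $\eta$ is small enough. The measurable sets of agents for whom $\eta=1/n$ works increase to $I$. So (T) holds, and Theorem~\ref{t1} applies.

For the converse we adapt the example in the Supplemental Appendix of HSWY. If there are not finitely many types, $\cG$ contains infinitely many disjoint non-null sets. Hence there is a $\cG$-measurable $v:I\to(0,1]$ with $F(b):=\lambda\{v<b\}>0$ for all $b>0$. Choose a continuous $h$ on $(0,\infty)$ with $h(b)\ge1/(bF(b))$. Put
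\[
b(\gamma)=\int v\gamma^1\,d\lambda,\qquad
c(\gamma)=\Bigl(2\int\gamma^1\,d\lambda-1\Bigr)^+h(b(\gamma)),
\]
with $c(\gamma)=0$ if $\gamma^1=0$. The function $c$ is weakly continuous. So $u_i=x^1+(1+v(i)c(\gamma))\sum_{j\ge2}x^j$ satisfies (U). Give everyone unit endowments.

In an equilibrium $p\gg0$. Normalize $p^1=1$, and put $r=\min_{j\ge2}p^j$. Since $\int f^1\,d\lambda=1$, we have $c=h(b)$ with $b=\int vf^1\,d\lambda$. A non-null set of buyers of good 1 has $v\ge b$, so $r\ge1+bc$. Almost every agent with $v<b$ therefore buys only good 1, in an amount exceeding $bc$. This gives $1>F(b)\,b\,h(b)\ge1$, a contradiction.

(b) With countably many types, $\Gamma_\epsilon$ is norm compact, so the weak and norm topologies agree on it. The sufficiency proof of Theorem~\ref{t1} uses continuity only on $X\times X\times\Gamma_\epsilon$, and applies unchanged.

Otherwise $\cG$ is atomless on a non-null $B\in\cG$. Let $\xi$ be $\cG$-measurable, with the uniform distribution on $[-1,1]$ conditional on $B$. By the Riemann--Lebesgue lemma, each profile has a norm neighborhood on which
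\begin{equation}\label{rl}
\Bigl|\int_B\gamma^1\sin(k\xi)\,d\lambda\Bigr|<\delta\lambda(B)/4
\end{equation}
for all $k$ above a common threshold. Averaging these thresholds with a partition of unity gives a norm-continuous $k:\Gamma\to[1,\infty)$ such that \eqref{rl} holds at $k=k(\gamma)$ for every $\gamma$.

Use unit endowments and the utility $U(x;\tau)$, with $\tau^1=\delta1_B\sin(k(\gamma)\xi)$ and all other tastes zero. The proof of Lemma~\ref{l3} does not use the topology of $\Gamma$. Since $\int\tau^1\,d\lambda=0$, an equilibrium has $\gamma^1=f^1=1+\tau^1$. The integral in \eqref{rl} then equals $\delta\int_B\sin^2(k\xi)\,d\lambda\ge\delta\lambda(B)/4$, a contradiction.\qed

\end{document}
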